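\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\U}{\mathbf U}
\newcommand{\M}{\mathfrak M}
\newcommand{\La}{\mathfrak L}
\newcommand{\Pk}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\Hp}{\overline H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Nakajima's algorithm for $q$-characters]
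{A short proof of Nakajima's algorithm for the $q$-characters of simple
modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima expressed the composition multiplicities of standard modules over a
quantum loop algebra of type ADE by analogues of Kazhdan--Lusztig polynomials.
This gives an algorithm for the $q$-characters of all simple modules. We give a
short proof of his theorem, including all three steps of the algorithm.

The proof uses graded quiver varieties and the decomposition theorem. It needs
no equivariant $K$-theory, no Serre relations, no stratification of the affine
quiver variety and no transversal slices. Their place is taken by one residue
computation and one lemma on the homology of a fiber. The geometry is confined
to the last section.
\end{abstract}
\maketitle

\section{The quantum loop algebra}

\subsection{}
Fix a Cartan matrix $(c_{ij})_{i,j\in I}$ of type ADE, and write $i\sim j$ when
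$c_{ij}=-1$. Fix $q\in\C^*$, not a root of unity; it is called $\varepsilon$ in
\cite{Na0}. The quantum loop algebra $\U$ is generated by elements $e_{i,r}$,
$f_{i,r}$ ($i\in I$, $r\in\Z$) and the coefficients of series
$\psi_i^\pm(z)=\sum_{\pm n\ge0}\psi^\pm_{i,n}z^{-n}$. Put
$e_j(z')=\sum_r e_{j,r}z'^{-r}$, and define $f_j(z')$ likewise. Drinfeld's
relations include
\begin{equation}\label{eq:rel}
\begin{gathered}
 \text{the $\psi^\pm_{i,n}$ commute},\qquad \psi^+_{i,0}\psi^-_{i,0}=1,\\
 \psi_i^\pm(z)e_j(z')=g_{ij}^{-1}e_j(z')\psi_i^\pm(z),\qquad
 \psi_i^\pm(z)f_j(z')=g_{ij}f_j(z')\psi_i^\pm(z),\\
 [e_{i,r},f_{j,s}]=\delta_{ij}\,
 \frac{\psi^+_{i,r+s}-\psi^-_{i,r+s}}{q-q^{-1}},
\end{gathered}
\end{equation}
where $g_{ij}=(q^{-c_{ij}}z-z')/(z-q^{-c_{ij}}z')$ is expanded in $z^{\mp1}$.
The other relations involve only the $e$'s or only the $f$'s. We shall not need
them.

\subsection{Finite dimensional representations}
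All modules are of type $1$. For $k=(i,a)\in I\times\C^*$ write
$kq^n=(i,aq^n)$. To a Laurent monomial $m=\prod_kY_k^{u_k}$ we attach the
rational functions
\[
 \Psi^m_i(z)=\prod_a\Bigl(\frac{qz-a}{z-qa}\Bigr)^{u_{i,a}}.
\]
The \emph{l-weight space} of $m$ in a module is the generalized eigenspace on
which the $\psi_i^\pm(z)$ have the expansions of the $\Psi_i^m(z)$ as
eigenvalues. We call $m$ \emph{$i$-dominant} if $u_{i,a}\ge0$ for all $a$, and
\emph{l-dominant} if this holds for every $i$. The l-dominant monomials
$m_P=\prod Y_k^{w_k}$ correspond to the Drinfeld polynomials
$P=\bigl(\prod_a(1-au)^{w_{i,a}}\bigr)_{i\in I}$. A \emph{highest vector of
l-weight $P$} is a nonzero vector killed by all $e_{i,r}$, on which
$\psi_i^\pm(z)$ acts by $\Psi_i^{m_P}(z)$.

\begin{Theorem}[Chari--Pressley \cite{CP}]
For each $P$ there is a finite dimensional simple module $L_P$ with a highest
vector of l-weight $P$. Each finite dimensional simple module is isomorphic to
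exactly one $L_P$.
\end{Theorem}

\begin{Theorem}[Frenkel--Reshetikhin \cite{FR}]\label{thm:FR}
A finite dimensional module is the sum of its l-weight spaces. The generating
function $\chi_q$ of their dimensions is an injective ring homomorphism from
the Grothendieck ring to $\Z[Y_k^{\pm1}]$.
\end{Theorem}

As for Kac--Moody algebras, a simple highest weight module can be recognized
without checking the omitted relations.

\begin{Lemma}\label{lem:recog}
Let $\widetilde\U$ be the algebra defined by \eqref{eq:rel} alone. A simple
$\widetilde\U$-module with a highest vector of l-weight $Q$ is isomorphic to
$L_Q$.
\end{Lemma}

\begin{proof}
Consider the universal $\widetilde\U$-module generated by such a vector. By
\eqref{eq:rel} it is spanned by monomials in the $f_{i,r}$ applied to the
generator. These are joint eigenvectors of the $\psi^+_{i,0}$. A monomial of
positive length changes the joint eigenvalue, since $(c_{ij})$ is invertible
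and $q$ is not a root of unity. So the sum of all proper submodules is proper,
and there is only one simple quotient. The given module and $L_Q$ are both
simple quotients.
\end{proof}

\section{Standard modules and $t$-analogues}

\subsection{}\label{subsec:std}
Write $m_P=Y_{k_1}\cdots Y_{k_N}$ with $k_\alpha=(i_\alpha,a_\alpha)$, in an
order such that
\begin{equation}\label{eq:order}
 a_\beta/a_\alpha\notin q^{\Z_{>0}}\qquad\text{for }\alpha<\beta.
\end{equation}
Let $L_\alpha$ be the \emph{l-fundamental} module, that is, the simple module
attached to $Y_{k_\alpha}$. The \emph{standard module} is
$M_P=L_1\otimes\dots\otimes L_N$. Nakajima's original definition is geometric,
and the two agree by \cite{VV1}. Only the class of $M_P$ in the Grothendieck
ring matters here.

Put $A_{i,a}=Y_{i,aq}Y_{i,aq^{-1}}\prod_{j\sim i}Y_{j,a}^{-1}$. These monomials
are algebraically independent. Write $m\le m'$ if $m/m'$ is a product of
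factors $A_k^{-1}$, and $Q\le P$ if $m_Q\le m_P$. For $m\le m_P$ define $w$,
$v$, $u$ by
\[
 m_P=\prod Y_k^{w_k},\qquad m=m_P\prod A_k^{-v_k}=\prod Y_k^{u_k}.
\]
Given a second pair $m'\le m_{P'}$, set
\begin{equation}\label{eq:d}
 d(m,m_P;m',m_{P'})=\sum_k\bigl(v_k\,u'_{kq^{-1}}+w_{kq}\,v'_k\bigr),
\end{equation}
and abbreviate $d(m,m_P;m,m_P)$ to $d(m,m_P)$.

Nakajima's $t$-analogue $\chi_{q,t}(M_P)$ is a generating function of Betti
numbers; we recall it in \eqref{eq:chi}. It is the sum of $m_P$ and smaller
monomials, with coefficients in $\Z[t^{\pm1}]$.

\subsection{}
The algorithm of \cite{Na0} runs as follows.
\begin{description}
\item[Step 1] A recursion gives $\chi_{q,t}$ of the l-fundamental modules.
\item[Step 2] A twisted product of these gives $\chi_{q,t}(M_P)$.
\item[Step 3] A recursion of Kazhdan--Lusztig type gives $[M_P:L_Q]$.
\end{description}

Step 3 is the main theorem. In \cite{Na0} it is deduced from
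\cite[\S14]{Na1}. That result rests on a homomorphism from $\U$ to the
equivariant $K$-theory of a Steinberg variety, for which all of Drinfeld's
relations are verified. It also needs freeness of equivariant $K$-groups,
localization, and a stratification of the affine quiver variety with
transversal slices. The whole algorithm was proved on this basis in
\cite{Na2}; see also \cite{VV2}. Negu\c t \cite{Ne2} has recently proposed an
algebraic approach, which depends on a conjecture about Jantzen filtrations.

From these papers we take only the definition of the varieties and the fact
that finitely many of them are nonempty. The proof has three parts.
\begin{enumerate}
\item Hecke operators satisfy \eqref{eq:rel} on tautological classes. This is a
residue computation (\S\ref{subsec:rel}).
\item They generate the lowest weight part of the homology of any fiber from
the class of one point (\S\ref{subsec:fiber}).
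\item Each multiplicity space in the decomposition theorem is a quotient of the
homology of a fiber, and a submodule of its cohomology. The first fact makes it
simple, and the second makes it tautological (\S\ref{subsec:mult}).
\end{enumerate}
The deep inputs are general theorems: the decomposition theorem, the relative
hard Lefschetz theorem and the theory of weights.

Several ingredients have earlier sources. The action of correspondences on
multiplicity spaces is Ginzburg's \cite[Ch.~8]{CG}, and was applied to quiver
varieties in \cite{Na1}. Residue formulas for Hecke operators on tautological
classes appear in \cite{Ne1} and, for surfaces, in \cite{MMSV}. The embedding
into Grassmannians goes back to Lusztig \cite{Lu} and Reineke \cite{Re}. Part
(2) is a shortened variant of Nakajima's proof in \cite{Na1} that standard
modules are cyclic. Zegers \cite{Ze} used the hard Lefschetz theorem to read
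$t$-gradings from Jordan blocks; we use this idea in place of transversal
slices. Our proofs of Steps 1 and 2 follow the ideas of \cite{Na2}, and the
recursion in Step 1 is that of Frenkel--Mukhin \cite{FM}.

\section{Step 3}

\subsection{}
Let $c_{QP}(t)$ be the coefficient of $m_Q$ in $\chi_{q,t}(M_P)$. The matrix
$c=(c_{QP})$ is unitriangular for the order $\le$, whose intervals are finite.
A bar denotes the substitution $t\mapsto t^{-1}$. Consider the following
conditions on a triangular matrix $Z=(Z_{QP}(t))_{Q\le P}$:
\begin{equation}\label{eq:KL}
 Z=\overline Z\;\overline c^{\,-1}c,\qquad Z_{PP}=1,\qquad
 Z_{QP}\in t^{-1}\Z[t^{-1}]\ \text{ for }Q<P.
\end{equation}
The first equation expresses $Z_{RP}-\overline{Z_{RP}}$ through the $Z_{RQ}$
with $R\le Q<P$. Hence there is at most one solution, and it can be computed
recursively.

\begin{Theorem}[Nakajima \cite{Na0}]\label{thm:main}
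The system \eqref{eq:KL} has a solution, its entries have nonnegative
coefficients, and
\[
 [M_P:L_Q]=Z_{QP}(1)\qquad\text{for all }P,Q.
\]
\end{Theorem}

We prove this in \S\ref{subsec:main}.

\section{Steps 1 and 2}

\subsection{}
Obtain $\widetilde\chi_{q,t}(M_P)$ from $\chi_{q,t}(M_P)$ by multiplying the
coefficient of each $m$ by $t^{d(m,m_P)}$. For an $i$-dominant monomial
$m=\prod Y_k^{u_k}$ put
\[
 E_i(m)=m\prod_a\ \sum_{r=0}^{u_{i,a}}t^{r(u_{i,a}-r)}
 \begin{bmatrix}u_{i,a}\\ r\end{bmatrix}_tA_{i,aq}^{-r},
\]
where the bracket is the bar-invariant $t$-binomial coefficient.

\begin{Theorem}[Nakajima \cite{Na0,Na2}]\label{thm:one}
\textup{(1)} For each $i$, $\widetilde\chi_{q,t}(M_P)$ is a $\Z[t]$-linear
combination of the $E_i(m)$.

\textup{(2)} If $M_P$ is l-fundamental, then $m_P$ is the only l-dominant
monomial in $\chi_{q,t}(M_P)$. Together with \textup{(1)}, this determines
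$\chi_{q,t}(M_P)$.
\end{Theorem}

\begin{Theorem}[Nakajima \cite{Na0,Na2}]\label{thm:two}
In the notation of \S\ref{subsec:std}, write
$\chi_{q,t}(L_\alpha)=\sum_m b^\alpha_m(t)\,m$. Then
\[
 \chi_{q,t}(M_P)=\sum_{m_1,\dots,m_N}
 t^{\sum_{\alpha<\beta}(d_{\beta\alpha}-d_{\alpha\beta})}
 \prod_\alpha b^\alpha_{m_\alpha}(t)\,m_\alpha,
\]
where $d_{\alpha\beta}=d(m_\alpha,Y_{k_\alpha};m_\beta,Y_{k_\beta})$.
\end{Theorem}

The exponent printed in \cite{Na0} also has terms $-d_{\alpha\alpha}$. These
are already contained in the coefficients $b^\alpha_{m_\alpha}(t)$. The proofs
are in \S\ref{subsec:two} and \S\ref{subsec:one}.

\section{Quiver varieties}

\subsection{}\label{subsec:var}
Fix $P$ and a graded vector space $W=\bigoplus W_k$ with $\dim W_k=w_k$. For a
finite dimensional $V=\bigoplus V_k$ of graded dimension $v$, consider linear
maps
\[
 B_{ji}\colon V_{i,a}\to V_{j,aq^{-1}}\ \ (j\sim i),\qquad
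 x\colon W_k\to V_{kq^{-1}},\qquad J\colon V_k\to W_{kq^{-1}}.
\]
They are the components of maps $\sigma=(J,B)$ and $\tau=(x,B)$ in
\[
 V_{kq}\xrightarrow{\ \sigma_k\ }T_k\xrightarrow{\ \tau_k\ }V_{kq^{-1}},
 \qquad T_{i,a}=W_{i,a}\oplus\bigoplus_{j\sim i}V_{j,a}.
\]
The data are \emph{stable} if every $\sigma_k$ is injective. Equivalently,
$\Ker J$ contains no nonzero $B$-invariant graded subspace. The \emph{graded
quiver variety} $\M(v)$ is the quotient of the stable solutions of
$\tau\sigma=0$ by the free action of $\prod\mathrm{GL}(V_k)$. (The usual signs
in this equation can be absorbed, because the Dynkin diagram is a tree.)

These are the fixed loci of \cite[\S8]{Na0} and \cite[\S4]{Na1}, grouped by
l-weight. Only finitely many are nonempty. Put $\M=\bigsqcup_v\M(v)$,
$m(v)=m_P\prod A_k^{-v_k}$ and $d(v)=d(m(v),m_P)$. The $V_k$ and $T_k$ define
vector bundles on $\M$. The virtual bundle
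\[
 C_k=T_k-V_{kq}-V_{kq^{-1}}
\]
has rank $u_k(v)$ on $\M(v)$, where $u_k(v)$ is the exponent of $Y_k$ in
$m(v)$.

Define a graded space $\widehat W$ recursively by
$\widehat W_{i,aq}=W_{i,a}\oplus\bigoplus_{j\sim i}\widehat W_{j,a}$, starting
from $\widehat W_{kq^{-n}}=0$ for $n\gg0$. The projections define $J$ and $B$
on $\widehat W$. For stable data, the maps $\sigma_k$ give inductively an
embedding $V\subset\widehat W$, the only one compatible with $J$ and $B$. Then
$x$ becomes a point of the finite dimensional vector space
$\Aff=\bigoplus_k\Hom(W_k,\widehat W_{kq^{-1}})$, and
\[
 \M(v)=\Bigl\{(x,V)\in\Aff\times\prod_k\mathrm{Gr}(v_k,\widehat W_k)\ \Bigm|\
 x(W)+BV\subset V,\ \ \tau\sigma|_V=0\Bigr\}.
\]
Thus $\pi\colon\M\to\Aff$, $(x,V)\mapsto x$, is projective, and the class
$\theta=-\sum_kc_1(V_k)$ is relatively ample.

Write $\La_x=\pi^{-1}(x)$ and $\La_x(v)=\La_x\cap\M(v)$. The coordinates on
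$\Aff$ are the entries of the maps $JB\cdots Bx$, which generate the invariant
functions. So $\La_0$ is Nakajima's central fiber, and by
Lemma~\ref{lem:smooth} below his definition reads
\begin{equation}\label{eq:chi}
 \chi_{q,t}(M_P)=\sum_{v,n}\dim H_n(\La_0(v))\;t^{n-d(v)}\,m(v).
\end{equation}
Throughout, $H_*$ is Borel--Moore homology with complex coefficients.

A nonempty fiber $\La_x$ has a smallest point $V^x$, the $B$-invariant subspace
generated by $x(W)$. Let $v^x$ be its graded dimension. Since $B$ is nilpotent
on $V$, a point $V\in\La_x$ equals $V^x$ exactly when all $\tau_k$ are
surjective. It follows that $\La_x(v^x)$ is a single point and that $m(v^x)$ is
l-dominant. Also, $v^x=0$ only for $x=0$.

\subsection{Hecke correspondences}
Let $v$ be obtained from $v'$ by increasing $v'_k$ by one. Let $\Pk_k$ be the
variety of triples $(x,V'\subset V)$ with $(x,V)\in\M(v)$ and
$(x,V')\in\M(v')$. Denote its projections to these varieties by $p$ and $p'$.
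It has two descriptions.
\begin{enumerate}
\item[(a)] Given $V$, we must choose a hyperplane $V'_k\subset V_k$ containing
the image of $\tau_{kq}$. So $\Pk_k$ is the zero scheme of
$T_{kq}/V_{kq^2}\to V_k/V'_k$ in the bundle of quotient lines of $V_k$ over
$\M(v)$.
\item[(b)] Given $V'$, we must choose a line
$V_k/V'_k\subset T_{kq^{-1}}/V'_k$ killed by $\tau_{kq^{-1}}$. So $\Pk_k$ is
the zero scheme of $V_k/V'_k\to V_{kq^{-2}}$ in the bundle of lines in
$T_{kq^{-1}}/V'_k$ over $\M(v')$.
\end{enumerate}

\begin{Lemma}\label{lem:smooth}
The scheme $\M(v)$ is smooth of pure dimension $d(v)$. The scheme $\Pk_k$ is
smooth of pure dimension $d(v)-1-u_{kq}(v)=d(v')-1+u_{kq^{-1}}(v')$.
\end{Lemma}

\begin{proof}
Fix a graded subspace $V'\subset V$, and consider the data for which $B$ and
$x$ take values in $V'$. Then $\mu=\tau\sigma$ takes values in
$\bigoplus_l\Hom(V_{lq},V'_{lq^{-1}})$. We claim that $d\mu$ is surjective at
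stable points.

Suppose that $\xi\in\bigoplus_l\Hom(V'_{lq^{-1}},V_{lq})$ satisfies
$\operatorname{tr}(\xi\,d\mu)=0$. Varying $x$ gives $J\xi=0$. Varying $B$ gives
$B\xi+\xi B=0$ on $V'$. So the image of $\xi$ is a $B$-invariant subspace of
$\Ker J$, and $\xi=0$.

Now divide the stable part of $\mu^{-1}(0)$ by the stabilizer of $V'$. For
$V'=V$ the quotient is $\M(v)$, and counting parameters gives $d(v)$. For
$\dim V/V'=1$ it is $\Pk_k$. Compared with $\M(v)$ we lose $\dim T_{kq}$
parameters and $v_{kq^2}$ equations, and the dimension of the group drops by
$v_k-1$. This gives the first formula for $\dim\Pk_k$. The second follows from
\eqref{eq:d}.
\end{proof}

Hence the zero schemes in (a) and (b) have the expected dimension. For a bundle
$E$ with Chern roots $\xi_r$ put $c(E,\lambda)=\prod(\lambda-\xi_r)$, and
extend this multiplicatively to virtual bundles. The push-forward formula for a
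projective bundle gives
\begin{equation}\label{eq:push}
\begin{aligned}
 p_*\,g\bigl(c_1(V_k/V'_k)\bigr)
   &=\Res_{\lambda=0}\ g(\lambda)\,c(C_{kq},\lambda)\,d\lambda
   &&\text{on }\M(v),\\
 p'_*\,g\bigl(c_1(V_k/V'_k)\bigr)
   &=\pm\Res_{\lambda=0}\ g(\lambda)\,c(C_{kq^{-1}},\lambda)^{-1}d\lambda
   &&\text{on }\M(v').
\end{aligned}
\end{equation}
Here $g$ is any power series with coefficients in the even cohomology of the
base, and the sign depends only on ranks. The formulas remain true when
$\Pk_k$ is empty.

Let $\cT\subset H^*(\M)$ be the ring of \emph{tautological classes}. It is
generated by the Chern classes of the $V_k$ and the units $1_v$ of the
$\M(v)$. Put
\[
 K=\bigoplus_vK_v,\qquad K_v=\pi_*\C_{\M(v)}[d(v)].
\]
Since $\pi p=\pi p'$, pull-back and Gysin maps define elements $p'_*p^*$ and
$p_*p'^*$ of $\Ext^*(K,K)$. Cup products with classes in $\cT$ also define such
elements. Let $\cA\subset\Ext^*(K,K)$ be the algebra generated by all of them.
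Verdier duality exchanges pull-back and Gysin maps and fixes cup products. So
it induces an anti-automorphism of $\cA$ that fixes $\cT$.

Let $i_x$ be the inclusion of $x\in\Aff$. The algebra $\cA$ acts on $H^*(\M)$,
on $H^*(i_x^*K)=H^*(\La_x)$, and on $H^*(i_x^!K)=H_*(\La_x)$. The last space is
the cohomology of $\M$ with supports in $\La_x$. The restriction map
$H^*(\M)\to H^*(\La_x)$ is $\cA$-linear.

\subsection{The relations}\label{subsec:rel}
Let $\sV_i$ be the alphabet whose letters are $ae^\xi$, where $a\in\C^*$ and
$\xi$ runs over the Chern roots of $V_{i,a}$. Define $\mathsf W_i$ and the
virtual alphabet $\sC_i$ in the same way. Then
\[
 \sC_i=\mathsf W_i+\sum_{j\sim i}\sV_j-q\sV_i-q^{-1}\sV_i,
\]
where $q^{\pm1}$ multiplies each letter. Choose signs
$\epsilon_{ij}=-\epsilon_{ji}$ for $i\sim j$, and put
$\eta_i=\prod_{j\sim i}\epsilon_{ij}^{|\sV_j|}$. Define rational functions of
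$z$ with coefficients in $\cT$ by
\[
 \sE_i(z)=\eta_i\prod_{y\in\sC_i}(z-qy)^{-1},\qquad
 \sF_i(z)=\eta_i\prod_{y\in\sC_i}(qz-y),\qquad
 \psi_i(z)=\sE_i(z)\sF_i(z).
\]
Let $\psi_i^\pm(z)$ be the expansions of $\psi_i(z)$ in $z^{\mp1}$. On $\M(v)$,
the function $\psi_i(z)$ equals $\Psi_i^{m(v)}(z)$ plus nilpotent terms.

\begin{Proposition}\label{prop:rel}
There are elements $e_{i,r},f_{i,r}\in\cA$ which, together with the
$\psi^\pm_{i,n}$, generate $\cA$. The $e_{i,r}$ lower $\dim V$ by one. The
subspace $\cT\subset H^*(\M)$ is an $\cA$-submodule, and the relations
\eqref{eq:rel} hold on it.
\end{Proposition}

\begin{proof}
\emph{The $\psi^\pm_{i,n}$ generate $\cT$.} For $n>0$, the coefficient of
$z^{-n}$ in $\log\bigl(\psi^-_{i,0}\psi_i^+(z)\bigr)$ is $(q^n-q^{-n})/n$ times
\begin{equation}\label{eq:power}
 \sum_{y\in\sC_i}y^n=\sum_{a,r}a^nn^r\ch_r(C_{i,a}).
\end{equation}
The sequences $n\mapsto a^nn^r$ are linearly independent. So each
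$\ch_r(C_{i,a})$ is a linear combination of the classes \eqref{eq:power}. We
then obtain the $\ch_r(V_k)$ recursively from
\begin{equation}\label{eq:recur}
 \ch_r(V_{i,aq})=\ch_r(W_{i,a})+\sum_{j\sim i}\ch_r(V_{j,a})
 -\ch_r(V_{i,aq^{-1}})-\ch_r(C_{i,a}).
\end{equation}
The units $1_v$ are polynomials in the ranks $\ch_0(V_k)$.

\emph{Definition of $e_{i,r}$ and $f_{i,r}$.} Let $\Lambda$ be the polynomial
ring in the symbols $\sum_{y\in\sV_j}y^n$ ($n\ne0$) and
$(\prod_{y\in\sV_j}y)^{\pm1}$. An element $G\in\Lambda$ can be evaluated on any
virtual alphabets. By the previous paragraph, every tautological class on the
part of $\M$ with given cardinalities $|\sV_j|$ is the value of some $G$. Write
$\sV\pm[z]_i$ for the result of adding the letter $z$ to $\sV_i$, or of
subtracting it. Then $G(\sV\pm[z]_i)$ is a Laurent polynomial in $z$. Let
$\oint$ be the sum of the residues in $\C^*$. We construct elements of $\cA$
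that act by
\begin{equation}\label{eq:ef}
\begin{aligned}
 (e_{i,r}G)(\sV)&=q\oint z^r\,\sE_i(z)\,G(\sV+[z]_i)\,dz,\\
 (f_{i,r}G)(\sV)&=\oint z^r\,\sF_i(z)\,G(\sV-[z]_i)\,dz.
\end{aligned}
\end{equation}

Let $k=(i,a)$ and substitute $z=ae^\lambda$. A factor $ae^\lambda-be^\xi$ is a
unit if $b\ne a$, and is $\lambda-\xi$ times a unit if $b=a$. Hence, up to
invertible power series with tautological coefficients,
\[
 \sE_i(ae^\lambda)\ \text{ is }\ c(C_{kq^{-1}},\lambda)^{-1},\qquad
 \sF_i(ae^\lambda)\ \text{ is }\ c(C_{kq},\lambda).
\]
On $\Pk_k$ we have $\sV=\sV'+[ae^{c_1(V_k/V'_k)}]_i$. So by \eqref{eq:push} the
contributions of $z=a$ to \eqref{eq:ef} are $p'_*(\kappa\,p^*G)$ and
$p_*(\kappa'\,p'^*G)$. Here $\kappa$ and $\kappa'$ are invertible elements of
the ring generated by $p^*\cT$ and $p'^*\cT$, and they do not depend on $G$.

Define $e_{i,r}$ and $f_{i,r}$ as the sums, over $a$ and $v$, of the elements
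$p'_*\kappa\,p^*$ and $p_*\kappa'p'^*$. They lie in $\cA$ by the projection
formula. The inverses of $\kappa$ and $\kappa'$ lie in the same ring as
$\kappa$ and $\kappa'$. So $p'_*p^*$ and $p_*p'^*$ are recovered from
$e_{i,0}$, $f_{i,0}$ and $\cT$, and our elements generate $\cA$.

The operation $\oint$ is the difference of the coefficients of $z^{-1}$ in the
expansions at $\infty$ and at $0$. For fixed cardinalities $|\sV_j|$, the right
sides of \eqref{eq:ef} therefore lie in $\Lambda$. Thus $\cT$ is a submodule,
and the formulas can be iterated.

\emph{The relations.} The first line of \eqref{eq:rel} is clear. Adding
$[z']_j$ to $\sV$ multiplies $\psi_i(z)$ by $g_{ij}$, which gives the second
line. For the third, put
\[
 \zeta_{ij}=
 \begin{cases}
  (z-z')^{-1}(z-q^2z')^{-1}&\text{if }i=j,\\
  \epsilon_{ij}(z-qz')&\text{if }i\sim j,\\
  1&\text{otherwise.}
 \end{cases}
\]
Adding $[z]_i$ to $\sV$ multiplies $\sF_j(z')$ by $\zeta_{ij}$. Subtracting
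$[z']_j$ multiplies $\sE_i(z)$ by the same function. So $e_{i,r}f_{j,s}G$ and
$f_{j,s}e_{i,r}G$ are the two iterated integrals of one rational function,
\[
 \Phi=q\,z^rz'^s\,\zeta_{ij}\,\sE_i(z)\,\sF_j(z')\,G(\sV+[z]_i-[z']_j).
\]

In both integrals, let $z$ run over the boundary of a very large annulus in
$\C^*$. In the first, the contour for $z'$ encloses the poles of $\sF_j$ and of
$\zeta_{ij}$. In the second, it encloses only those of $\sF_j$. Thus the
commutator vanishes for $i\ne j$, while
\[
 [e_{i,r},f_{i,s}]G
 =\oint\Bigl(\Res_{z'=z}\Phi\,dz'+\Res_{z'=q^{-2}z}\Phi\,dz'\Bigr)dz.
\]
We have $\sE_i(q^2z')\sF_i(z')=q^{-|\sC_i|}$. So the second residue is a
Laurent polynomial in $z$, and it contributes nothing. The first gives
\[
 \frac{G}{q-q^{-1}}\oint z^{r+s-1}\psi_i(z)\,dz
 =\frac{\psi^+_{i,r+s}-\psi^-_{i,r+s}}{q-q^{-1}}\;G.\qedhere
\]
\end{proof}

\subsection{The homology of a fiber}\label{subsec:fiber}
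We use the following facts of mixed Hodge theory \cite{De,Sa2}. For a
quasi-projective variety $X$, the group $H_n(X)$ has weights $\ge-n$. Let
$\Hp(X)$ be the sum over $n$ of its subspaces of weight $-n$. It is preserved
by proper push-forward, by restriction to open subsets, by Chern classes, and
by pull-back with supports along maps of smooth varieties. Moreover:
\begin{enumerate}
\item[(W1)] If $D\subset X$ is closed, then
$\Hp(D)\to\Hp(X)\to\Hp(X\setminus D)\to0$ is exact.
\item[(W2)] A surjection of projective varieties induces a surjection on $\Hp$.
\end{enumerate}
Here (W1) is the lowest weight part of the long exact sequence, and (W2)
follows from \cite[8.2.5]{De}.

\begin{Lemma}\label{lem:gen}
If $\La_x$ is nonempty, then $\Hp(\La_x)\subset\cA\cdot[V^x]$.
\end{Lemma}

\begin{proof}
We treat $\La_x(v)$ by induction on $\sum v_k$, and may assume $v\ne v^x$. Let
$D_k\subset\La_x(v)$ be the closed subset where $\tau_{kq}$ is not onto $V_k$.
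The $D_k$ cover $\La_x(v)$. By (W2) it suffices to show that the image $I_k$ of
$\Hp(D_k)$ in $H_*(\La_x(v))$ lies in $\cA\cdot[V^x]$.

Let $X$ be the fiber of $\Pk_k$ over $x$. By (a), $p$ maps $X$ onto $D_k$, so
$I_k=p_*\Hp(X)$. Let $X'\subset X$ be the preimage of $D_{kq^{-2}}$, that is,
the locus where $\tau_{kq^{-1}}$ is not surjective. By (b), $p'$ is a
projective bundle over the open subset of $\M(v')$ where $\tau_{kq^{-1}}$ is
surjective. By (W1) and the projective bundle formula, the classes
\[
 c_1(V_k/V'_k)^r\cdot p'^*\gamma,\qquad r\ge0,\quad\gamma\in\Hp(\La_x(v')),
\]
therefore restrict to a spanning set of $\Hp(X\setminus X')$. By (W1) again,
they span $\Hp(X)$ modulo the image of $\Hp(X')$. Applying $p_*$ and the
induction hypothesis, we get
\[
 I_k\subset\cA\cdot[V^x]+I_{kq^{-2}}.
\]
Now iterate. The process stops because $D_{kq^{-2n}}$ is empty for large $n$.
\end{proof}

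\subsection{Multiplicity spaces}\label{subsec:mult}
The decomposition theorem and the relative hard Lefschetz theorem
\cite[6.2.5, 6.2.10]{BBD} give
\begin{equation}\label{eq:dec}
 K\cong\bigoplus_{S,n}N_S^n\otimes S[-n],\qquad
 \theta^n\colon N_S^{-n}\xrightarrow{\ \sim\ }N_S^n\quad(n\ge0).
\end{equation}
Here $S$ runs over finitely many distinct simple perverse sheaves on $\Aff$,
and $N_S=\bigoplus_nN_S^n\ne0$. By Saito \cite{Sa1,Sa2}, we may choose
\eqref{eq:dec} to refine a decomposition of each $K_v$ into shifted pure Hodge
modules with irreducible strict supports.

The algebra $\cA$ acts on the perverse cohomology of $K$, hence on each $N_S$.
From \eqref{eq:dec} we get
\begin{equation}\label{eq:stalk}
 H_*(\La_x)=\bigoplus_{S,j}N_S\otimes H^j(i_x^!S),\qquad
 H^*(\La_x)=\bigoplus_{S,j}N_S\otimes H^j(i_x^*S).
\end{equation}
Recall that $\Ext^r(S,S')$ vanishes for $r<0$, and also for $r=0$ when
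$S\not\cong S'$. So $\cA$ acts on both sums through its action on the $N_S$,
up to terms that strictly raise $j$.

\begin{Proposition}\label{prop:simple}
Let $x$ be a general point of the support of $S$, and define $Q$ by
$m_Q=m(v^x)$. Then the elements of Proposition~\ref{prop:rel} make $N_S$ a
$\U$-module isomorphic to $L_Q$. The l-weight space of $m(v)$ is $1_vN_S$.
\end{Proposition}

\begin{proof}
Let $Y$ be the support of $S$ and $y=\dim Y$. As $x$ is general in $Y$, a
summand $S'$ contributes to \eqref{eq:stalk} only if its support contains $Y$.
If its support is $Y$, then near $x$ it is a shifted local system
$\mathcal E_{S'}[y]$. It then contributes only in degree $j=y$ to the first sum
and in degree $j=-y$ to the second. If its support is larger, the support
conditions for intersection complexes allow only $j>y$ in the first sum and
$j<-y$ in the second. Consequently the $\cA$-module
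\[
 N=\bigoplus_{\operatorname{supp}S'=Y}N_{S'}\otimes(\mathcal E_{S'})_x
\]
is a quotient of $H_*(\La_x)$ and a submodule of $H^*(\La_x)$.

The subspace $\Hp(\La_x)$ already maps onto $N$. Indeed, near $x$ the part of
${}^p\!H^n(K_v)$ with strict support $Y$ is a variation of Hodge structure of
weight $d(v)+n-y$. Its costalk at $x$ is pure of weight $d(v)+n+y$. This is the
lowest weight allowed in
$H^{n+y}(i_x^!K_v)=H_{d(v)-n-y}(\La_x(v))(-d(v))$.

By Lemma~\ref{lem:gen}, $N$ is generated by $1_{v^x}N$. This space has
dimension at most one, because $\La_x(v^x)$ is a point. Every nonzero direct
summand of $N$ must have a nonzero component in it. Hence $S$ is the only
summand with support $Y$, its local system has rank one, and $N=N_S$.

The Verdier dual of $S$ occurs in $K$ and has support $Y$, so it is $S$. Thus
$N_S$ carries a nondegenerate bilinear form for which $\cA$ is closed under
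adjoints and the $1_v$ are self-adjoint. A proper submodule is killed by
$1_{v^x}$, since the line $1_{v^x}N_S$ generates $N_S$. Its orthogonal
complement is then a submodule containing this line, hence is all of $N_S$. So
the proper submodule is zero, and $N_S$ is simple over $\cA$.

Now view $N_S$ inside $H^*(\La_x)$. It is generated by the unit class of the
point $\La_x(v^x)$, which is the restriction of $1_{v^x}\in\cT$. So $N_S$ lies
in the image of $\cT$. By Proposition~\ref{prop:rel} it is a simple
$\widetilde\U$-module. The generator is killed by the $e_{i,r}$, because $V^x$
is the smallest point of $\La_x$. It is therefore a highest vector of l-weight
$Q$, and Lemma~\ref{lem:recog} applies. The last assertion holds because
$\psi_i(z)-\Psi_i^{m(v)}(z)$ is nilpotent on $\M(v)$.
\end{proof}

\begin{Lemma}\label{lem:indep}
The graded character $\sum_{v,n}\dim(1_vN_S^n)\,t^{-n}m(v)$ is bar-invariant.
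It depends only on $Q$, and not on $P$ or $S$.
\end{Lemma}

\begin{proof}
By \eqref{eq:dec}, the coefficient of $m(v)$ is determined by the Jordan type
of $\theta$ on the l-weight space $1_vN_S$. A block of size $b$ contributes
$t^{b-1}+t^{b-3}+\dots+t^{1-b}$. This proves bar-invariance.

Take two multiplicity spaces with the same $Q$, possibly for different $P$, and
an isomorphism of $\U$-modules between them. It commutes with the operators
\eqref{eq:power} for all $n>0$. By linear independence it commutes with each
$c_1(C_k)$. For $r=1$ the recursion \eqref{eq:recur} does not involve $W$, so
the isomorphism commutes with each $c_1(V_k)$, and hence with $\theta$. It also
preserves l-weight spaces. So the Jordan types agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}
Denote the character in Lemma~\ref{lem:indep} by $\ell_Q$. The skyscraper sheaf
$S=K_0$ at the origin has $Q=P$, and no other $S$ does, since $v^x=0$ forces
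$x=0$. Taking $P=Q$, we see that $\ell_Q$ is defined for every $Q$ and is the
sum of $m_Q$ and smaller monomials. By Proposition~\ref{prop:simple} it
specializes to $\chi_q(L_Q)$ at $t=1$.

We have $H^n(i_0^!K_v)=H_{d(v)-n}(\La_0(v))$. So \eqref{eq:chi} and
\eqref{eq:dec} give
\begin{equation}\label{eq:expand}
 \chi_{q,t}(M_P)=\sum_{Q\le P}Z_{QP}(t)\,\ell_Q,\qquad
 Z_{QP}(t)=\sum_{S:\,N_S\cong L_Q}\ \sum_j\dim H^j(i_0^!S)\,t^{-j}.
\end{equation}
Clearly $Z_{PP}=1$. For any simple perverse sheaf $S$ other than $K_0$, the
group $H^j(i_0^!S)$ vanishes for $j\le0$. Hence
$Z_{QP}\in t^{-1}\Z_{\ge0}[t^{-1}]$ for $Q<P$.

Let $\ell$ be the unitriangular matrix whose $(R,Q)$ entry is the coefficient
of $m_R$ in $\ell_Q$. Then $c=\ell Z$ and $\overline\ell=\ell$. Therefore
$\overline c^{\,-1}c=\overline Z^{\,-1}Z$, and $Z$ solves \eqref{eq:KL}.

It remains to put $t=1$. If $\dim W=1$, then $\Aff=0$, and \eqref{eq:expand}
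reduces to $\chi_{q,t}(L_P)=\ell_P$. So $\chi_{q,1}=\chi_q$ on l-fundamental
modules. By Theorem~\ref{thm:FR} and Theorem~\ref{thm:two}, which is proved
independently below, $\chi_{q,1}(M_P)=\chi_q(M_P)$ for every $P$. Now
\eqref{eq:expand} becomes $\chi_q(M_P)=\sum_QZ_{QP}(1)\chi_q(L_Q)$, and
$\chi_q$ is injective.\qed

\begin{Example}
Take type $A_1$ and $m_P=Y_{1,aq^2}Y_{1,a}$. Then $\Aff=\C$, and $\M$ consists
of three points over $0$ and one copy of $\Aff$. The skyscraper sheaf occurs
three times in $K$ and gives $L_P$. The sheaf $\C_\Aff[1]$ occurs once and
gives the trivial module. Its costalk at $0$ lies in degree $1$, so
$Z_{1,P}=t^{-1}$.
\end{Example}

\subsection{Proof of Theorem~\ref{thm:two}}\label{subsec:two}
Decompose $W=\bigoplus W^\alpha$ into lines of degrees $k_\alpha$, and let
$s\in\C^*$ act on $W^\alpha$ with weight $\alpha$. Then
$\widehat W=\bigoplus\widehat W^\alpha$. The part of $\Aff$ consisting of maps
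$W^\alpha\to\widehat W^\beta$ vanishes unless
$a_\alpha/a_\beta\in q^{\Z_{\ge2}}$. By \eqref{eq:order}, all weights on $\Aff$
are therefore positive. As $\pi$ is projective, $\La_0$ is the set of points of
$\M$ that have a limit as $s\to\infty$.

At a fixed point we have $x=0$ and $V=\bigoplus V^\alpha$ with
$V^\alpha\subset\widehat W^\alpha$. So the fixed locus in $\M(v)$ is the
disjoint union of the products $\prod_\alpha\M^\alpha(v^\alpha)$ with
$\sum v^\alpha=v$. Here $\M^\alpha$ is the variety attached to $W^\alpha$. It
is smooth and projective, and equals its own central fiber.

At such a point, the linearized data, equations and group all split into blocks
of maps from the summand $\alpha$ to the summand $\beta$. Such a block has
weight $\beta-\alpha$. The parameter count of Lemma~\ref{lem:smooth} shows that
it contributes $d_{\alpha\beta}$ to the dimension of the tangent space.

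By Bia\l ynicki-Birula's theorem \cite{BB}, $\La_0(v)$ has a filtration by
closed subsets whose successive differences are affine space bundles over the
fixed components. Their ranks are $\sum_{\alpha>\beta}d_{\alpha\beta}$. Each of
these bundles $X$ has $H_*(X)=\Hp(X)$, so all connecting maps vanish for weight
reasons. Hence the Poincar\'e polynomials add up, and
\begin{equation}\label{eq:pure}
 H_*(\La_0)=\Hp(\La_0).
\end{equation}
Since $d(v)=\sum_{\alpha,\beta}d_{\alpha\beta}$, the product
$\prod\M^\alpha(v^\alpha)$ contributes
\[
 t^{\,2\sum_{\alpha>\beta}d_{\alpha\beta}-\sum_{\alpha,\beta}d_{\alpha\beta}}
 \prod_\alpha t^{d_{\alpha\alpha}}\,b^\alpha_{m_\alpha}(t)\,m_\alpha
\]
to \eqref{eq:chi}. This is the stated formula.\qed

\subsection{Proof of Theorem~\ref{thm:one}}\label{subsec:one}
(1) By \eqref{eq:pure}, the coefficient of $m(v)$ in
$\widetilde\chi_{q,t}(M_P)$ is the virtual Poincar\'e polynomial
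$\mathsf p(\La_0(v))$. The invariant $\mathsf p$ is additive on locally closed
decompositions and multiplicative on Zariski locally trivial bundles.

Let $\La^i(v')\subset\La_0(v')$ be the open subset where $\tau_{i,a}$ is
surjective for all $a$. If it is nonempty, then $m(v')$ is $i$-dominant. Given
$V\in\La_0$, replace each $V_{i,a}$ by the image of $\tau_{i,aq}$. This gives a
point $V'$ of some $\La^i(v')$. Conversely, $V$ is recovered from $V'$ by
choosing an arbitrary subspace $V_{i,aq}/V'_{i,aq}$ of
$\Ker\tau_{i,a}/V'_{i,aq}$ for each $a$. The latter spaces form a vector bundle
of rank $u_{i,a}(v')$ on $\La^i(v')$. The Grassmannian of $r$-planes in $\C^n$
has Poincar\'e polynomial
$t^{r(n-r)}\left[\begin{smallmatrix}n\\ r\end{smallmatrix}\right]_t$. Therefore
\[
 \widetilde\chi_{q,t}(M_P)=\sum_{v'}\mathsf p(\La^i(v'))\,E_i(m(v')).
\]

(2) Here $\Aff=0$. Let $v\ne0$ and suppose that $\M(v)$ is nonempty. At each of
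its points some $\tau_{kq}$ is not surjective, so the images of the $\Pk_k$
cover $\M(v)$. Hence $\dim\Pk_k\ge d(v)$ for some $k$. By
Lemma~\ref{lem:smooth} we get $u_{kq}(v)<0$, so $m(v)$ is not l-dominant.

Finally, $E_i(m)$ is the sum of $m$ and smaller monomials. So in a linear
combination of the $E_i(m)$, the coefficient of a monomial that is not
$i$-dominant is determined by the coefficients of larger monomials. Every
monomial of $\widetilde\chi_{q,t}(M_P)$ other than $m_P$ fails to be
$i$-dominant for some $i$. Thus all coefficients are computed recursively,
starting from $m_P$.\qed

\end{document}
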